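\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sn}{\widetilde\nabla}
\newcommand{\DD}{\mathcal D}

\title[A Short Proof of a Scattering Criterion for Dirac Operators]
{A Short Proof of the Boldt--G\"uneysu Scattering Criterion for Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two complete quasi-isometric metrics of bounded curvature on a spin
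manifold, Boldt and G\"uneysu gave integral criteria for the existence and
completeness of the wave operators of the Dirac operators and of their squares.
We derive both criteria from one quadratic form inequality and one Moser
iteration, without heat semigroups or stochastic analysis. The proof shows
that only the zeroth order deviation of the metrics needs to appear under the
integral. The resulting stability criterion for the Ricci flow improves
accordingly.
\end{abstract}

\subjclass[2010]{Primary 35P25, Secondary 53C27, 58J50}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected noncompact spin manifold of dimension $n\ge2$, and fix
a topological spin structure. Each complete metric $g$ then has a self-adjoint
Dirac operator $D_g$ in $\mathscr H_g:=\Gamma_{L^2}(M,\Sigma_gM)$. If $h$ is
quasi-isometric to $g$, written $g\sim h$, the Bourguignon--Gauduchon
identification of spinors \cite{BG92} gives a bounded invertible map
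$I_{g,h}:\mathscr H_g\to\mathscr H_h$. We are concerned with the following
question.

\smallskip
\emph{What does it take to show that the wave operators
\[
\mathscr W_\pm(D_h^m,D_g^m,I_{g,h})
=\operatorname*{s-lim}_{s\to\pm\infty}
e^{isD_h^m}I_{g,h}e^{-isD_g^m}\pi_{\mathrm{ac}}(D_g^m),\qquad m=1,2,
\]
exist and are complete, when nothing is known about the injectivity radii?}
\smallskip

Here $\pi_{\mathrm{ac}}$ is the projection onto the absolutely continuous
subspace. We abbreviate the desired conclusion as follows.

\begin{itemize}
\item[$(\mathrm W_m)$] The wave operators $\mathscr W_\pm(D_h^m,D_g^m,I_{g,h})$
exist and are complete. They are partial isometries with initial space
$\mathscr H_g^{\mathrm{ac}}(D_g^m)$ and final space
$\mathscr H_h^{\mathrm{ac}}(D_h^m)$, and
$\Spec_{\mathrm{ac}}(D_g^m)=\Spec_{\mathrm{ac}}(D_h^m)$.
\end{itemize}

For $j\in\{g,h\}$ let $\nabla^j$, $R_j$, $\mu_j$ and $B_j(x,r)$ be the
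Levi-Civita connection, the curvature tensor, the volume measure and the open
balls. Write $h=g(\mathscr A\,\cdot,\cdot)$ and put
\begin{gather*}
\delta(x):=2\sinh\Big(\frac n4\max_{a\in\Spec\mathscr A(x)}|\ln a|\Big),
\qquad \omega:=|\nabla^h-\nabla^g|_g,\\
\Psi_j(x):=\Big(1+\sup_{B_j(x,1)}|\nabla^jR_j|\Big)^2,\\
\Psi^{(1)}:=\max(\delta^2,\omega^2,\delta\Psi_g),\qquad
\Psi^{(2)}:=\max(\omega,\delta\Psi_g,\delta\Psi_h).
\end{gather*}
The standing hypothesis is
\begin{equation}\label{H}\tag{H}
g\sim h\text{ are complete, and }\ \omega+|R_g|+|R_h|\ \text{ is bounded.}
\end{equation}
The main theorem of Boldt and G\"uneysu
\cite[Theorem 5.2]{BoG}\footnote{Theorem numbers and comments concerning
\cite{BoG} refer to its arXiv version.} states that, for $m=1$ (part a) and
for $m=2$ (part b), the conclusion $(\mathrm W_m)$ follows from \eqref{H} and
\begin{equation}\label{old}
\int_M\frac{\Psi^{(m)}(x)}{\mu_j(B_j(x,\sqrt t))}\,\dd\mu_j(x)<\infty
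\quad\text{for some $t>0$ and some $j\in\{g,h\}$.}
\end{equation}
We prove this in the following stronger form (Theorem \ref{main}).

\smallskip
\emph{Under \eqref{H}, both $(\mathrm W_1)$ and $(\mathrm W_2)$ hold as soon as}
\begin{equation}\label{new}
\int_M\frac{\delta(x)}{\mu_j(B_j(x,\sqrt t))}\,\dd\mu_j(x)<\infty
\quad\text{\emph{for some $t>0$ and some $j\in\{g,h\}$.}}
\end{equation}

The overall plan is to verify a trace class condition by placing a factor
$\delta^{1/2}$ in each of two Hilbert--Schmidt operators. It comes from the
work of Hempel, Post and Weder \cite{HPW} on the scalar Laplacian. G\"uneysu
and Thalmaier \cite{GT} removed the injectivity radius from that result by a
probabilistic gradient estimate. Their method was carried over to spinors in
\cite{BoG} and to differential forms by Baumgarth \cite{Ba}. The only earlier
proof for spinors that we know is the one in \cite{BoG}. It uses two exact
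operator decompositions, called HPW-formulae, a covariant Feynman--Kac formula
and two Bismut derivative formulae. We replace these by two observations.

First, once $I_{g,h}$ is normalized to be unitary, the difference of the two
Dirac operators is symmetric, so it suffices to estimate the real part of its
quadratic form. In the real part, every term that is not $O(\delta)$ cancels.
The algebra behind this is known. It underlies the first variation formula of
\cite{BG92}, and Ammann, Grosjean, Humbert and Morel
\cite[Sections 3 and 4]{AGHM} use the same symmetries to expand the Dirac
operator in normal coordinates.

Second, the commutator of the spin connection with $D$ involves only $R$,
whereas its commutator with $D^2$ involves $\nabla R$. We therefore run
Moser's iteration on the first order equation, for spinors with bounded
spectral support. On closed manifolds, derivatives of eigensections have been
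estimated by Moser iteration by Ballmann, Br\"uning and Carron \cite{BBC}; see
also \cite{Ro}, and \cite{ACGR} for linear combinations of eigensections. Our
estimate is a local, first order variant of these. Han and Wang \cite{HW}
recently obtained gradient bounds for heat kernels on forms that are also free
of $\nabla R$. They lift to the tangent space and use harmonic coordinates and
parabolic $L^p$ theory, none of which is needed here.

The case $m=2$ then requires no further estimate. Apart from textbook geometry
and analysis we quote two results, both stated in the appendix: the local
Sobolev inequality for \emph{functions} under a lower Ricci bound, and Birman's
theorem. They take the places of the Li--Yau estimate and the
Belopol'skii--Birman theorem in \cite{BoG}. No result of \cite{BoG} is used.

Section \ref{prel} fixes the notation. Sections \ref{form} and \ref{deriv}
work out the two observations, and Section \ref{mainsec} combines them.
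Section \ref{ricci} records the consequence for the Ricci flow.

\section{Preliminaries}\label{prel}

\emph{Hypothesis \eqref{H} is in force in Sections \ref{prel}--\ref{mainsec}.}
The letter $C$, and the constants implicit in $O(\cdot)$, depend only on $n$,
on the bounds in \eqref{H} and, from Section \ref{deriv} on, on a spectral
parameter $\lambda$. We write $(\cdot,\cdot)$, $|\cdot|$ for fibrewise products
and norms, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for those of $L^2$.

Put $b:=\mathscr A^{-1/2}$ and $\varrho:=(\det\mathscr A)^{1/2}$, so that
$\dd\mu_h=\varrho\,\dd\mu_g$. The endomorphisms $b$ and $\nabla^g_Xb$ are
$g$-symmetric. The tensor $\Theta(X,Y):=\nabla^h_XY-\nabla^g_XY$ is bounded,
and it is symmetric because both connections are torsion free. We have
\begin{equation}\label{bounds}
|b-1|+|b^{-1}-1|+|\varrho^{-1/2}-1|\le C\delta,\qquad
\delta+|\nabla^gb|+|\dd\ln\varrho|\le C.
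\end{equation}
Indeed, in $g$-orthonormal frames $\mathscr A$ stays in a compact set of
positive definite matrices, so $|\mathscr A-1|\le C\delta$ and $\delta$ is
bounded. The identity
\[
g((\nabla^g_X\mathscr A)Y,Z)=(\nabla^g_Xh)(Y,Z)
=h(\Theta(X,Y),Z)+h(Y,\Theta(X,Z))
\]
shows that $\nabla^g\mathscr A$ is bounded. Since $b^{\pm1}$, $\varrho^{-1/2}$
and $\ln\varrho$ are smooth functions of the matrix $\mathscr A$,
\eqref{bounds} follows.

The map $(e_i)\mapsto(be_i)$ takes oriented $g$-orthonormal frames to oriented
$h$-orthonormal frames. Its lift to the spin structures induces a fibrewise
unitary map $\Sigma_gM\to\Sigma_hM$, and $I:=I_{g,h}$ is by definition the
pointwise application of this map \cite{BG92}. We use it to identify the two
bundles, so that $I\varphi=\varphi$. In the trivialization given by a lift of
a local frame $(e_i)$, the standard formulae \cite[Theorem II.4.14]{LM} for the
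spin connections and the Dirac operators read
\begin{equation}\label{local}
\begin{aligned}
\sn^g_X&=\partial_X+\frac14\sum_{k,l}g(\nabla^g_Xe_k,e_l)\gamma_k\gamma_l,
& D_g&=\sum_i\gamma_i\sn^g_{e_i},\\
\sn^h_X&=\partial_X+\frac14\sum_{k,l}h(\nabla^h_X(be_k),be_l)\gamma_k\gamma_l,
& D_h&=\sum_i\gamma_i\sn^h_{be_i}.
\end{aligned}
\end{equation}
The $\gamma_i$ are constant, skew-Hermitian, pairwise anticommuting matrices
with $\gamma_i^2=-1$.

For $j\in\{g,h\}$ put
\[
L_j\varphi:=(\varphi,\sn^j\varphi),
\]
a section of $(\R\oplus T^*M)\otimes\Sigma_jM$. By completeness, the smooth
compactly supported spinors form a core for $D_j$ \cite[Theorem II.5.7]{LM}.
The Lichnerowicz formula $D_j^2=(\sn^j)^*\sn^j+\frac14\mathrm{scal}_j$
therefore gives
\begin{equation}\label{graph}
C^{-1}\|L_j\varphi\|\le\|\varphi\|+\|D_j\varphi\|\le C\|L_j\varphi\|
\quad\text{for all }\varphi\in\Dom(D_j).
\end{equation}

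\section{A Dirac HPW-Inequality}\label{form}

The operator $J:=\varrho^{-1/2}I:\mathscr H_g\to\mathscr H_h$ is unitary. Define
\[
\widehat D:=J^{-1}D_hJ,\qquad G:=\delta^{1/2}L_g .
\]
Then $\widehat D$ is self-adjoint in $\mathscr H_g$, and $G$ is continuous on
$\Dom(D_g)$ in the graph norm.

\begin{theorem}\label{hpw}
{\upshape a)} Every smooth spinor $\varphi$ satisfies
$C^{-1}|L_g\varphi|\le|L_hJ\varphi|\le C|L_g\varphi|$ pointwise, and
$\Dom(\widehat D)=\Dom(D_g)$.

{\upshape b)} For all $\psi,\varphi\in\Dom(D_g)$ one has
\[
|\langle\psi,(\widehat D-D_g)\varphi\rangle|\le C\|G\psi\|\,\|G\varphi\|.
\]
\end{theorem}

\begin{proof}
a) Insert $h(\cdot,be_l)=g(\cdot,b^{-1}e_l)$ and
\[
\nabla^h_{e_i}(be_k)=\Theta(e_i,be_k)+(\nabla^g_{e_i}b)e_k+b\nabla^g_{e_i}e_k
\]
into \eqref{local}. This gives
\[
\sn^h_{e_i}-\sn^g_{e_i}=\frac14\sum_{k,l}T_{ikl}\gamma_k\gamma_l,\qquad
T_{ikl}:=g\big(\Theta(e_i,be_k)+(\nabla^g_{e_i}b)e_k,\;b^{-1}e_l\big).
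\]
The quantities $T_{ikl}$, $\varrho^{\pm1}$ and $\dd\ln\varrho$ are bounded,
which proves the pointwise estimate. By \eqref{graph}, the graph norms of
$\widehat D$ and $D_g$ are then equivalent on the smooth compactly supported
spinors. These form a core for both operators, so the domains agree.

b) By density we may assume that $\psi$ and $\varphi$ are smooth and compactly
supported. Since $\widehat D=\varrho^{1/2}D_h\varrho^{-1/2}$,
\begin{equation}\label{diff}
\widehat D-D_g=\sum_i\gamma_i\sn^h_{(b-1)e_i}
-\frac12\sum_i\dd\ln\varrho(be_i)\,\gamma_i
+\frac14\sum_{i,k,l}T_{ikl}\gamma_i\gamma_k\gamma_l .
\end{equation}
We estimate $\Real(\varphi,(\widehat D-D_g)\varphi)$ pointwise. The first sum
contributes $O(\delta)|L_g\varphi|^2$. The second sum is skew-Hermitian and
contributes nothing. The same holds for each term of the third sum with a
repeated index, since it is a real multiple of a single $\gamma$-matrix. For
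the remaining terms, \eqref{bounds} gives
\[
T_{ikl}=g(\Theta(e_i,e_k),e_l)+g((\nabla^g_{e_i}b)e_k,e_l)+O(\delta).
\]
The first summand is symmetric in $i,k$ and the second in $k,l$, while
$\gamma_i\gamma_k\gamma_l$ is totally antisymmetric on pairwise distinct
indices. So only the $O(\delta)$ part survives the summation. Altogether,
\[
|\Real(\varphi,(\widehat D-D_g)\varphi)|\le C\delta|L_g\varphi|^2 .
\]
The form $Q(\psi,\varphi):=\langle\psi,(\widehat D-D_g)\varphi\rangle$ is
Hermitian. Hence $Q(\varphi,\varphi)$ is real, and integration yields
$|Q(\varphi,\varphi)|\le C\|G\varphi\|^2$. The Cauchy--Schwarz inequality for
the nonnegative form $Q+C\langle G\,\cdot,G\,\cdot\rangle$ now gives
$|Q(\psi,\varphi)|\le3C\|G\psi\|\|G\varphi\|$.
\end{proof}

\section{Derivative Estimates}\label{deriv}

This section concerns one complete metric of bounded curvature, which we drop
from the notation. Fix $\lambda>0$ and let $E:=1_{[-\lambda,\lambda]}(D)$.
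Spinors in $\Ran E$ lie in the domain of every power of $D$, so they are smooth
by elliptic regularity.

Give $F:=(\R\oplus T^*M)\otimes\Sigma M$ the tensor product connection, again
denoted by $\sn$. Let $\DD=\sum_ie_i\cdot\sn_{e_i}$ be the twisted Dirac
operator on $F$, with Clifford multiplication acting on the spinor factor. By
the Weitzenb\"ock formula \cite[Theorem II.8.17]{LM}, $\DD^2-\sn^*\sn$ is an
endomorphism field of norm at most $C|R|$. Thus
\begin{equation}\label{garding}
\|\sn Z\|\le\|\DD Z\|+C\|Z\|
\end{equation}
for compactly supported sections $Z$ of $F$ that are smooth or, by
approximation, Lipschitz. If $\widetilde R$ is the curvature of $\Sigma M$, then
\[
\sum_ie_i\cdot\sn^2_{e_i,X}\varphi
=\sn_XD\varphi+\sum_ie_i\cdot\widetilde R(e_i,X)\varphi
\]
for smooth spinors $\varphi$. The left side is $(\DD\sn\varphi)(X)$, and
$|\widetilde R|\le C|R|$. Therefore
\begin{equation}\label{comm}
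|\DD L\varphi|\le|LD\varphi|+C|L\varphi| .
\end{equation}

\begin{lemma}\label{cacc}
Let $U$ be a smooth section of $F$, let $\chi\ge0$ be a compactly supported
Lipschitz function, and let $p\ge1$. Then $w:=\chi|U|^p$ satisfies
\[
\|\dd w\|\le\big\||U|^p\dd\chi\big\|+p\big\|\chi|U|^{p-1}\DD U\big\|+Cp\|w\| .
\]
\end{lemma}

\begin{proof}
Put $f:=\chi|U|^{p-1}$. The section $Z:=fU$ is Lipschitz with compact support,
and $|Z|=w$. Almost everywhere on $\{U\ne0\}$ we have
\[
\DD Z=\operatorname{grad}f\cdot U+f\DD U,\qquad
|U|\,\dd f=\Big(1-\frac1p\Big)\dd w+\frac1p|U|^p\dd\chi .
\]
On $\{U=0\}$ the section $Z$ vanishes, so $\DD Z=0$ almost everywhere on that
set. Kato's inequality $|\dd w|\le|\sn Z|$ and \eqref{garding} now give
\[
\|\dd w\|\le\Big(1-\frac1p\Big)\|\dd w\|
+\frac1p\big\||U|^p\dd\chi\big\|+\|f\DD U\|+C\|w\| .
\]
Move the first term to the left and multiply by $p$.
\end{proof}

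\begin{theorem}\label{point}
For all $\varphi\in\Ran E$ and $x\in M$ one has
\[
|L\varphi(x)|^2\le\frac{C\|\varphi\|^2}{\mu(B(x,1))} .
\]
\end{theorem}

\begin{proof}
Fix $x$ and let $\nu:=\mu/\mu(B(x,1))$. Lemma \ref{cacc} also holds for the
norms of $L^2(\nu)$, since both sides scale alike. Let $q>1$ be the exponent in
the Sobolev inequality (Theorem \ref{sob}), and let $\mathcal U$ be the closed
unit ball of $\Ran E$. For $k\ge0$ put
\[
B_k:=B\big(x,\tfrac12+2^{-k-1}\big),\qquad
N_k:=\sup_{\varphi\in\mathcal U}\|L\varphi\|_{L^{2q^k}(B_k,\nu)} .
\]
By \eqref{graph}, $N_0^2\le C/\mu(B(x,1))$.

Suppose that $N_k<\infty$. Let $p:=q^k$, $\varphi\in\mathcal U$ and
$U:=L\varphi$. Since $\lambda^{-1}D\varphi$ belongs to $\mathcal U$ as well,
\eqref{comm} gives
\[
\|\DD U\|_{L^{2p}(B_k,\nu)}\le(\lambda+C)N_k .
\]
Choose a Lipschitz function $0\le\chi\le1$ of the distance to $x$ that equals
$1$ on $B_{k+1}$, has compact support in $B_k$, and satisfies
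$|\dd\chi|\le2^{k+3}$. By H\"older's inequality,
$\|\chi|U|^{p-1}\DD U\|_{L^2(\nu)}\le CN_k^p$. Applying the Sobolev inequality
and Lemma \ref{cacc} to $w=\chi|U|^p$, we obtain
\[
\|U\|^p_{L^{2pq}(B_{k+1},\nu)}\le\|w\|_{L^{2q}(\nu)}
\le C(2^k+p)N_k^p\le C(2q)^kN_k^p .
\]
Hence $N_{k+1}\le\big(C(2q)^k\big)^{1/q^k}N_k$. Since
$\sum_k(k+1)q^{-k}<\infty$, it follows that $N_k\le CN_0$ for all $k$. Letting
$k\to\infty$ gives $\sup_{B(x,1/2)}|L\varphi|\le CN_0$ for every
$\varphi\in\mathcal U$.
\end{proof}

\begin{corollary}\label{hs}
If $a:M\to[0,\infty)$ is bounded and measurable with
\[
\int_M\frac{a(x)}{\mu(B(x,1))}\,\dd\mu(x)<\infty,
\]
then $a^{1/2}LE$ is a Hilbert--Schmidt operator.
\end{corollary}

\begin{proof}
Let $(\varphi_k)$ be an orthonormal basis of $\Ran E$. In an orthonormal basis
of $F_x$, each component of $\varphi\mapsto L\varphi(x)$ is a linear functional
on $\Ran E$ whose squared norm is at most $C/\mu(B(x,1))$. By Parseval's
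identity, $\sum_k|L\varphi_k(x)|^2\le C/\mu(B(x,1))$. Multiply by $a(x)$ and
integrate.
\end{proof}

\section{Main Result}\label{mainsec}

\begin{theorem}\label{main}
Assume \eqref{H} and \eqref{new}. Then $(\mathrm W_1)$ and $(\mathrm W_2)$ hold.
\end{theorem}

\begin{proof}
By quasi-isometry and the Bishop--Gromov inequality, the volumes
$\mu_j(B_j(x,r))$ for any two choices of $j\in\{g,h\}$ and $r>0$ are comparable,
uniformly in $x$. So \eqref{new} holds with $t=1$ for both metrics.

Fix $\lambda>0$ and put
\[
E_j:=1_{[-\lambda,\lambda]}(D_j),\qquad E:=E_g,\qquad
\widehat E:=1_{[-\lambda,\lambda]}(\widehat D)=J^{-1}E_hJ .
\]
By Corollary \ref{hs} for $g$, the operator $GE$ is Hilbert--Schmidt. Theorem
\ref{hpw}\,a) gives
$\|G\widehat E\varphi\|\le C\|\delta^{1/2}L_hE_hJ\varphi\|$, so $G\widehat E$
is Hilbert--Schmidt by Corollary \ref{hs} for $h$.

Consider the bounded operators
\[
K_m:=(\widehat D^m\widehat E)E-\widehat E(D_g^mE),\qquad m=1,2 .
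\]
By Theorem \ref{hpw}\,b), $|\langle\psi,K_1\varphi\rangle|\le
C\|G\widehat E\psi\|\|GE\varphi\|$ for all $\psi,\varphi\in\mathscr H_g$. Let
$K_1=V|K_1|$ be the polar decomposition and $(\varphi_k)$ an orthonormal basis
of $\mathscr H_g$. Then
\[
\operatorname{tr}|K_1|=\sum_k\langle V\varphi_k,K_1\varphi_k\rangle
\le C\|G\widehat EV\|_{\mathrm{HS}}\|GE\|_{\mathrm{HS}}<\infty .
\]
Thus $K_1$ is trace class, and so is
\[
K_2=(\widehat D\widehat E)K_1+K_1(D_gE).
\]
Now $E$ and $\widehat E$ are the spectral projections of $D_g^m$ and
$\widehat D^m$ for $[-\lambda^m,\lambda^m]$, and $\lambda$ was arbitrary.
Moreover, $D_g$ and $\widehat D$ have the same domain, which is also the form
domain of both squares. By Birman's theorem (Theorem \ref{birman}), the wave
operators of the pair $(\widehat D^m,D_g^m)$ exist and are complete. Since $J$
is unitary and $Je^{is\widehat D^m}=e^{isD_h^m}J$, this proves $(\mathrm W_m)$
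with $J$ in place of $I$.

It remains to replace $J$ by $I$. By \eqref{bounds},
$\|(I-J)E\varphi\|\le C\|GE\varphi\|$, so $(I-J)E$ is compact. If
$\varphi\in\mathscr H_g^{\mathrm{ac}}(D_g^m)\cap\Ran E$, then
$e^{-isD_g^m}\varphi$ stays in $\Ran E$ and tends weakly to zero as
$s\to\pm\infty$, by the Riemann--Lebesgue lemma. Hence
$\|(I-J)e^{-isD_g^m}\varphi\|\to0$. As $\lambda$ varies, such $\varphi$ are
dense in $\mathscr H_g^{\mathrm{ac}}(D_g^m)$. Therefore
$\mathscr W_\pm(D_h^m,D_g^m,I)$ exists and equals
$\mathscr W_\pm(D_h^m,D_g^m,J)$.
\end{proof}

\begin{corollary}[Boldt--G\"uneysu]
Let $m\in\{1,2\}$, and assume \eqref{H} and \eqref{old}. Then $(\mathrm W_m)$
holds.
\end{corollary}

\begin{proof}
We have $\Psi^{(m)}\ge\delta\Psi_g\ge\delta$, so \eqref{old} implies
\eqref{new}.
\end{proof}

\begin{remark}
In \cite{BoG} the final argument is written out for $m=2$ only. For $m=1$, the
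last two terms of the decomposition \cite[Theorem 3.5]{BoG} are controlled by
$\omega$ through \cite[Corollary 3.8]{BoG}, whereas $\Psi^{(1)}$ contains only
$\omega^2$. Some additional argument therefore seems to be needed there. The
cancellation in \eqref{diff} avoids this issue.
\end{remark}

\section{Application to Ricci Flow}\label{ricci}

In this section an index $s$ refers to the metric $g_s$.

\begin{theorem}
Let $\kappa\in\R$ and let $(g_s)_{s\in[s_0,S]}$ be a smooth solution of
$\partial_sg_s=\kappa\,\Ric_s$ on $M$, with $g_{s_0}$ complete and
\[
\sup_{s\in[s_0,S]}\sup_M|R_s|_s<\infty,\qquad
\int_{s_0}^S\sup_M|\nabla^sR_s|_s\,\dd s<\infty .
\]
Put $\alpha(x):=\sup_{s\in[s_0,S]}|\kappa\,\Ric_s(x)|_s$, using the operator
norm. If
\[
\int_M\frac{\alpha(x)}{\mu_{s_0}(B_{s_0}(x,\sqrt t))}\,\dd\mu_{s_0}(x)<\infty
\quad\text{for some $t>0$,}
\]
then $(\mathrm W_1)$ and $(\mathrm W_2)$ hold for $g=g_{s_0}$ and $h=g_s$, for
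every $s\in[s_0,S]$.
\end{theorem}

\begin{proof}
For $0\ne v\in T_xM$ we have $|\partial_s\ln g_s(v,v)|\le\alpha(x)$. So the
eigenvalues $a$ of $\mathscr A(x)$ satisfy $|\ln a|\le(S-s_0)\alpha(x)$. Since
$\alpha$ is bounded, the metrics $g_s$ are uniformly quasi-isometric, hence
complete, and $\delta$ is at most a constant multiple of $\alpha$.
Differentiating the Koszul formula gives
\[
2g_s\big((\partial_s\nabla^s)_XY,Z\big)=\kappa\big((\nabla^s_X\Ric_s)(Y,Z)
+(\nabla^s_Y\Ric_s)(X,Z)-(\nabla^s_Z\Ric_s)(X,Y)\big),
\]
and integration in $s$ shows that $\omega$ is bounded. Now apply Theorem
\ref{main}.
\end{proof}

Because $\sinh y\ge y$ for $y\ge0$, this contains both parts of
\cite[Theorem 6.1]{BoG}. The integrability over $M$ of derivatives of the
Ricci tensor, which is assumed there, is not needed.

\appendix
\section{The Sobolev Inequality and Birman's Theorem}

The first result is due to Saloff-Coste \cite[Theorem 3.1]{SC}. We state it for
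balls of radius one. It passes from smooth to Lipschitz functions by
approximation.

\begin{theorem}\label{sob}
Let $M$ be a complete Riemannian $n$-manifold with $\Ric\ge-K$, where $K\ge0$.
Let $q:=n/(n-2)$ if $n\ge3$, and $q:=2$ if $n=2$. There is a constant $C(n,K)$
such that, for every $x\in M$ and every Lipschitz function $w$ with compact
support in $B(x,1)$,
\[
\|w\|_{L^{2q}(\nu)}\le C(n,K)\big(\|\dd w\|_{L^2(\nu)}+\|w\|_{L^2(\nu)}\big),
\qquad \nu:=\frac{\mu}{\mu(B(x,1))} .
\]
\end{theorem}

The second result is Birman's theorem \cite[Theorem XI.10]{RS}. Either domain
condition below implies the mutual subordination assumed there. Symmetric
intervals suffice because every bounded interval lies in one.

\begin{theorem}\label{birman}
Let $H_1,H_2$ be self-adjoint operators in a Hilbert space $\mathscr H$. Assume
that $\Dom(H_1)=\Dom(H_2)$, or that $H_1,H_2\ge0$ and
$\Dom(\sqrt{H_1})=\Dom(\sqrt{H_2})$. Assume also that for every $r>0$, with
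$P_k:=1_{[-r,r]}(H_k)$, the operator $(H_2P_2)P_1-P_2(H_1P_1)$ is trace class.
Then the wave operators
\[
\operatorname*{s-lim}_{s\to\pm\infty}e^{isH_2}e^{-isH_1}\pi_{\mathrm{ac}}(H_1)
\]
exist and are complete. That is, they map $\mathscr H^{\mathrm{ac}}(H_1)$
isometrically onto $\mathscr H^{\mathrm{ac}}(H_2)$. They intertwine $H_1$ and
$H_2$, so that $\Spec_{\mathrm{ac}}(H_1)=\Spec_{\mathrm{ac}}(H_2)$.
\end{theorem}

\end{document}
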